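# Uniaxial and $m$-axial Lifshitz Points at $O(\epsilon_L^2)$ in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We evaluate the second-order coefficients of the critical exponents of an $m$-axial Lifshitz point exactly, for all $0<m<8$. These coefficients depend on four integrals which, in this range, were known only numerically unless $m=2$ or $6$. We sum two of them as hypergeometric series and show that the other two are linear functions of those. In the uniaxial case, all the coefficients are expressed through the single constant ${}_3F_2(1,1,\frac54;\frac12,\frac32;\frac14)$.*

## I. Introduction

A disordered, a uniformly ordered and a modulated phase meet at a Lifshitz point [1]. If the modulation can develop in $m$ directions, the point is called $m$-axial. The uniaxial case $m=1$ is realized in the axial next-nearest-neighbor Ising (ANNNI) model [2] and in MnP [3]. Its exponents have been estimated by Monte Carlo simulation [4], by the $1/N$ expansion [5] and, most recently, by the nonperturbative renormalization group [6].

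Field theory provides an expansion in $\epsilon_L=4+m/2-d$. Its second order is difficult because the quartic terms of the propagators couple different loop momenta, and the early calculations [7,8,9] disagreed. De Albuquerque and Leite [10] obtained analytic expressions for $m=1$ by imposing a constraint on the loop momenta. Diehl and Shpot [11] showed that this constraint changes the poles of the diagrams, and therefore the exponents.

The complete two-loop renormalization is due to Diehl and Shpot [12,13]. It gives the exponents in terms of four integrals $j_\phi$, $j_\sigma$, $j_\rho$ and $J_u$, whose integrands are products of three generalized hypergeometric functions. They were found analytically in the limits $m\to0,8$ and for $m=2,6$, where the propagator is elementary (see also [9,14]). For all other $m$, including $m=1$, they were computed by quadrature. The lack of an analytic evaluation is noted in [15,16]. Hypergeometric expansions have since been found for the one-loop integral [17], but we know of no evaluation of these four.

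Here we evaluate them for all $0<m<8$. The main step is to show that the integration along the modulation axes depends on the three Schwinger parameters only through two symmetric combinations. The remaining integrals can then be done term by term. We also find two exact linear relations among the four integrals, and a third when $m=1$. The renormalization itself is taken from [13].

Section II contains the evaluation of the integrals, first for general $m$ and then for $m=1$. Section III gives the exponents. In Section IV we check the results and compare them with earlier work.

## II. Calculation of the two-loop integrals

The Lagrangian for an $N$-component field is

$$L=\tfrac12(\nabla_\perp\phi)^2+\tfrac{\sigma_0}{2}(\nabla_\parallel^2\phi)^2+\tfrac{\rho_0}{2}(\nabla_\parallel\phi)^2+\tfrac{\tau_0}{2}\phi^2+\tfrac{u_0}{4!}|\phi|^4, \tag{1}$$

with $m$ parallel and $d-m$ perpendicular directions. Throughout, $a=m/4$ and $b=2a-1$. For $\rho_0=\tau_0=0$ and $\sigma_0=1$, the free propagator at perpendicular distance $r$ and parallel distance $z$ is $r^{-2+\epsilon_L}\Phi(z/\sqrt r)$, where [13]

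$$\Phi(v)=2^{-2-m}\pi^{-\frac{d-1}{2}}\sum_{n\ge0}\frac{\Gamma(1-\frac{\epsilon_L}{2}+\frac n2)}{n!\,\Gamma(a+\frac{n+1}2)}\Big(-\frac{v^2}{4}\Big)^n . \tag{2}$$

The four integrals are defined at $\epsilon_L=0$ by Eqs. (43)–(50) of [13]:

$$j_\phi=B_m\!\int_0^\infty\! v^{m-1}\Phi^3dv,\qquad j_\sigma=B_m\!\int_0^\infty\! v^{m+3}\Phi^3dv,\qquad j_\rho=B_m\!\int_0^\infty\! v^{m+1}\Phi^2\,\Xi\,dv,$$

$$J_u=1-\frac{C_E+\psi(2-a)}2+\frac{B_m}{2^{4+m}\pi^{3/2+a}}\int_0^\infty v^{m-1}\Phi^2\,\Theta\,dv. \tag{3}$$

Here $C_E$ is Euler's constant, $\psi=\Gamma'/\Gamma$, and

$$B_m=\frac{2^{10+m}\pi^{6+3a}\,\Gamma(2a)}{\Gamma(2-a)\Gamma(a)^2},\qquad \Theta(v)=\sum_{n\ge1}\frac{\Gamma(\frac n2)\,(-v^2/4)^n}{n!\,\Gamma(a+\frac{n+1}2)},$$

$$\Xi(v)=\frac{v^{2-2a}}{2^{6+a}\pi^{1+a}}\big(I_{a-1}(v^2/4)-\mathbf L_{a-1}(v^2/4)\big), \tag{4}$$

with $I$ and $\mathbf L$ the modified Bessel and Struve functions.

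We begin by normalizing these expressions. Put $x=v^2/4$ and define a Wright function $g$ and its Schwinger averages by

$$g(x)=\sum_{n\ge0}\frac{\Gamma(a+\frac12)\,(-x)^n}{n!\,\Gamma(a+\frac{n+1}2)},\qquad F_\mu(x)=\frac1{\Gamma(\mu)}\int_0^\infty y^{\mu-1}e^{-y}g(x\sqrt y)\,dy. \tag{5}$$

Then $\Phi(v)=\Phi(0)F_{1-\epsilon_L/2}(x)$. Write $F=F_1$. Comparing power series at $\epsilon_L=0$ gives $\Xi=\frac12\Phi(0)H$ and $\Theta=2T/\Gamma(a+\frac12)$, where

$$H=\sum_{n\ge0}\frac{\Gamma(a+\frac12)\Gamma(\frac{n+1}2)}{n!\,\Gamma(a+\frac n2)}(-x)^n,\qquad T=\frac12\int_0^\infty\frac{dy}{y}\,e^{-y}\big(g(x\sqrt y)-1\big). \tag{6}$$

With $D=x\,d/dx$, the same series show that

$$DF=b(1-F)-xH,\qquad DH=-xF,\qquad DT=F-1. \tag{7}$$

They also give $F=1-x\int_0^1(1-t^2)^{a-1/2}e^{-xt}dt$. Hence $F=O(x^{-2})$, $H=O(x^{-1})$ and $T=O(\ln x)$ at large $x$, locally uniformly for $\mathrm{Re}\,a>0$. In particular, the four integrals are analytic in the strip $0<\mathrm{Re}\,m<8$.

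In this section square brackets denote the normalized integral

$$[\Psi]=\frac1{Z_0\,\Gamma(2-a)}\int_0^\infty x^{b}\,\Psi(x)\,dx,\qquad Z_0=\frac{\Gamma(2a)\Gamma(a+\frac12)}{\sqrt\pi}. \tag{8}$$

We have $v^{m-1}dv=2^{m-1}x^bdx$, and the duplication formula gives $2^{m-1}B_m\Phi(0)^3=2/(Z_0\Gamma(2-a))$. Therefore

$$j_\phi=2[F^3],\quad j_\sigma=32[x^2F^3],\quad j_\rho=4[xHF^2],\quad J_u=1-\frac{C_E+\psi(2-a)}2+[F^2T]. \tag{9}$$

The calculation rests on the following identity. For $\lambda_i\ge0$, not all zero, let $\Lambda=\lambda_1^2+\lambda_2^2+\lambda_3^2$ and $\zeta=\lambda_1\lambda_2\lambda_3/\Lambda^{3/2}$, so that $0\le\zeta\le3^{-3/2}$. Then

$$Z\equiv\int_0^\infty x^{2a-1}g(\lambda_1x)\,g(\lambda_2x)\,g(\lambda_3x)\,dx=Z_0\,\Lambda^{-a}f(\zeta), \tag{10}$$

$$f(\zeta)=\frac{2\Gamma(a+\frac12)}{\sqrt\pi\,\Gamma(a)}\int_0^{s_0}\frac{s^{2a-1}\,ds}{\sqrt{1-s^2-2\zeta s^3}}, \tag{11}$$

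where $s_0$ is the positive zero of the radicand. Note that $f(0)=1$. For $m=1$, the momentum-space form of $Z$ is the integral of the exponential of a binary quartic. Such integrals are known to be hypergeometric functions of two invariants [18]. The proof below works for every $a>0$.

We use Hankel's formula in the form $1/\Gamma(z)=(\pi i)^{-1}\int e^{w^2}w^{1-2z}dw$, taken along a vertical line with $\mathrm{Re}\,w>0$. It gives

$$g(x)=\frac{\Gamma(a+\frac12)}{\pi i}\int_{1-i\infty}^{1+i\infty}e^{w^2-x/w}\,w^{-2a}\,dw. \tag{12}$$

At $w=1+iy$ the integrand is bounded by $\exp(\frac32-\frac12y^2-\sqrt{2x})$. Thus $|g(x)|\le Ce^{-\sqrt{2x}}$, and we may insert (12) in (10) and integrate over $x$ first. By continuity it suffices to take all $\lambda_i>0$. The result is

$$Z=\frac{\Gamma(2a)\Gamma(a+\frac12)^3}{(\pi i)^3}\int d^3w\;e^{w\cdot w}\,Q(w)^{-2a},\qquad Q=\lambda_1w_2w_3+\lambda_2w_1w_3+\lambda_3w_1w_2, \tag{13}$$

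with $\mathrm{Re}\,w=(1,1,1)$.

The symmetric matrix $M$ of the form $Q$ has zero trace and positive determinant. Its eigenvalues are therefore $e_0,-e_1,-e_2$ with all $e_i>0$. The real set $Q>0$ consists of two convex cones, and we call $\mathcal C$ the one containing $(1,1,1)$.

For $\xi\in\mathcal C$ and real $y$, the polynomial $t\mapsto Q(\xi+ty)$ has only real zeros, because $Q$ is Lorentzian. Hence $Q(\xi+iy)=Q(\xi)(1+i\kappa_1)(1+i\kappa_2)$ with real $\kappa_1,\kappa_2$. It follows that $Q^{-2a}$ is holomorphic on $\mathcal C+i\mathbb R^3$ and bounded in modulus by $Q(\xi)^{-2a}$. Since $e^{w\cdot w}$ has Gaussian decay in $y$, Cauchy's theorem lets us move $\mathrm{Re}\,w$ to the unit eigenvector of $e_0$ in $\mathcal C$.

We now rotate to the eigenbasis of $M$, which preserves $w\cdot w$. The coordinates become $(w_0,iy_1,iy_2)$, and $Q=e_0w_0^2+R$ with $R=e_1y_1^2+e_2y_2^2$. The integral over $w_0$ is

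$$\frac1{\pi i}\int\frac{e^{w_0^2}\,dw_0}{(e_0w_0^2+R)^{2a}}=\frac1{\sqrt\pi\,\Gamma(2a)}\int_0^{1/e_0}\frac{\sigma^{2a-1}e^{-\sigma R}}{\sqrt{1-e_0\sigma}}\,d\sigma. \tag{14}$$

To verify this, shift the line to $\mathrm{Re}\,w_0>\sqrt{R/e_0}$ and expand both sides. On each side the coefficient of $(-R)^n/n!$ is $(2a)_n\,e_0^{-2a-n}/\Gamma(2a+n+\frac12)$.

The integrals over $y_1$ and $y_2$ are now Gaussian, and they give

$$Z=\frac{\Gamma(a+\frac12)^3}{\pi^{3/2}}\int_0^{1/e_0}\frac{\sigma^{2a-1}d\sigma}{\sqrt{\det(1-\sigma M)}},\qquad \det(1-\sigma M)=1-\frac{\Lambda\sigma^2+\lambda_1\lambda_2\lambda_3\,\sigma^3}4. \tag{15}$$

The substitution $\sigma=2s/\sqrt\Lambda$ completes the proof of (10).

To expand $f$, set $u=s\sqrt{1+2\zeta s}$ in (11), so that the radicand becomes $1-u^2$. Direct differentiation and Lagrange inversion give, respectively,

$$\Big(\frac su\Big)^{2a-1}\frac{ds}{du}=\frac{(1+2\zeta s)^{1-a}}{1+3\zeta s}=\sum_{n\ge0}\frac{\Gamma(a+\frac{3n}2)}{n!\,\Gamma(a+\frac n2)}(-2\zeta u)^n. \tag{16}$$

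For $\zeta<3^{-3/2}$ the series converges uniformly on $0\le u\le1$. Integrating over $u$, we find

$$f(\zeta)=\sum_{n\ge0}f_n\zeta^n,\qquad f_n=\frac{(-2)^n}{n!}\,\frac{\Gamma(a+\frac12)\,\Gamma(a+\frac{3n}2)}{\Gamma(a)\,\Gamma(a+\frac{n+1}2)}. \tag{17}$$

Next we integrate (10) over the Schwinger parameters $y_i=\lambda_i^2$ with the weights in (5). The overall scale gives a Gamma function. On the simplex $\Delta=\{y_i>0,\ \sum y_i=1\}$ we have $\zeta=\sqrt{y_1y_2y_3}$, so each term of (17) gives a Dirichlet integral. For $\mu_i>0$ with $\bar\mu=\sum\mu_i>a$,

$$\int_0^\infty x^{2a-1}F_{\mu_1}F_{\mu_2}F_{\mu_3}\,dx=Z_0\,\Gamma(\bar\mu-a)\sum_{n\ge0}\frac{f_n}{\Gamma(\bar\mu+\frac{3n}2)}\prod_{i=1}^3\frac{\Gamma(\mu_i+\frac n2)}{\Gamma(\mu_i)}. \tag{18}$$

The integrations may be interchanged because the integral in (10), taken with absolute values, is at most $C\Lambda^{-a}$. Termwise integration is allowed because the resulting terms are $O(n^{-2})$ by Stirling's formula.

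The case $\mu_i=1$ gives the first of our integrals:

$$\boxed{\;j_\phi=\frac{8-m}4\,S(m),\qquad S(m)=\sum_{n\ge0}c_n,\qquad c_n=\frac{2\,\Gamma(1+\frac n2)^3}{\Gamma(3+\frac{3n}2)}\,f_n.\;} \tag{19}$$

Equivalently, $S(m)=2\int_\Delta f\,dy_1dy_2$.

For $J_u$ we use the representation (6) of $T$. The bound $|g(x)-1|\le Cx^\delta$, with $0<\delta<\min(1,4-2a)$, makes the multiple integral absolutely convergent. We apply (10) once as it stands and once with $\lambda_3=0$:

$$2[F^2T]=\int_\Delta\frac{f(\zeta)-(1-y_3)^{-a}}{y_3}\,dy_1dy_2=\psi(2-a)-\psi(2)-\int_\Delta\frac{1-f(\zeta)}{y_3}\,dy_1dy_2. \tag{20}$$

The second step uses $\int_0^1(u-u^{1-a})\,du/(1-u)=\psi(2-a)-\psi(2)$. The term $\psi(2-a)$ cancels in (9). Inserting (17), we obtain

$$\boxed{\;J_u=\frac12+\sum_{n\ge1}\Big(\frac34+\frac1n\Big)c_n.\;} \tag{21}$$

Both series are hypergeometric in steps of two. Indeed $c_0=1$, $c_1=\frac{4\pi}{105}f_1$, and

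$$\frac{c_{n+2}}{c_n}=\frac{(n+2)(6n+m)(6n+m+4)(6n+m+8)}{12\,(n+1)(2n+m+2)(3n+8)(3n+10)}. \tag{22}$$

For example, $S(m)$ is a combination of two ${}_5F_4$ functions of unit argument.

Equation (18) also gives the sunset diagram at zero parallel momentum to all orders in $\epsilon_L$. Put $\mu=1-\epsilon_L/2$. The integral of the cubed propagator over the parallel space is proportional to $r^{2a-6\mu}$, with a coefficient given by (18) at $\mu_i=\mu$. We take the Fourier transform of this power. In the normalization of [10], with no factors of $2\pi$ in the loop measure, the result is

$$I_3(p,0)=\frac{\pi^d\,\Gamma(a)^2}{4\,\Gamma(2a)^2}\,\Gamma(\epsilon_L-1)\,p^{2-2\epsilon_L}\sum_{n\ge0}f_n\frac{\Gamma(\mu+\frac n2)^3}{\Gamma(3\mu+\frac{3n}2)}. \tag{23}$$

This holds directly for $a/3<\mu<1/2$, which includes $(d,m)=(3,1)$, and elsewhere by analytic continuation.

We turn to $j_\rho$ and $j_\sigma$, which we reduce by integration by parts in the spirit of [19]. Assume at first that $0<m<4$, that is, $|b|<1$. The argument leading to (18) and (20), with one or two of the $\lambda_i$ set to zero, gives

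$$[F^2]=1,\qquad [F]=\frac2{1-b},\qquad (1-b)[FT]=\psi(1-a)+C_E. \tag{24}$$

Abbreviate $\bar F=1-F$, $X=[F^3]$, $Y=[H^2F]$ and $E=[H\bar F^2/x]$. If $\Psi$ is smooth at the origin and $O(x^{-2}\ln x)$ at infinity, then $[(D+b+1)\Psi]=0$. Using (7) and (24), we obtain in succession

$$\begin{array}{ll}
\Psi=F^3: & [xHF^2]=b+\frac13(1-2b)X,\\[2pt]
\Psi=F^2,\ H^2: & 2[xHF]=(1+b)[H^2]=(1+b)^2/(1-b),\\[2pt]
\Psi=H^2F: & [xH^3]=Y+b[H^2]-2[xHF^2],\\[2pt]
\Psi=xH^3: & 3[x^2H^2F]=(b+2)[xH^3],\\[2pt]
\Psi=xHF^2: & [x^2F^3]=(2-b)[xHF^2]+2b[xHF]-2[x^2H^2F],\\[2pt]
\Psi=H\bar F^2/x: & bE=2/(1-b)-X-2Y,\\[2pt]
\Psi=\bar F^3/x^2: & 3E=(2b+1)[\bar F^3/x^2].
\end{array} \tag{25}$$

Lines two to five combine into

$$3[x^2F^3]=(14+b)[xHF^2]-2(b+2)Y-b(b+1). \tag{26}$$

To eliminate $Y$, consider $\Pi=F^2-H^2+(b+1)H\bar F/x$. By (7), $(D+b+1)\Pi=2F^2-(1-b)F$. The choice $\Psi=\Pi T$ therefore gives

$$2[F^2T]-(1-b)[FT]=[\Pi\bar F]=1-[H^2]-X+Y+(b+1)E .$$

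With (9) and (24), this reads $2J_u=-4b/(1-b)-X+Y+(b+1)E$. We multiply by $b$ and use the sixth line of (25):

$$(b+2)Y=(2b+1)(2-X)-2bJ_u. \tag{27}$$

The first line of (25), together with (26) and (27), now yields

$$\boxed{\begin{aligned}j_\rho&=\tfrac23(3-m)\,j_\phi+2(m-2),\\ j_\sigma&=\tfrac89(66-11m-m^2)\,j_\phi+\tfrac{64}3(m-2)\,J_u+\tfrac{16}3(5m-18).\end{aligned}} \tag{28}$$

By analyticity in $m$, these relations extend to $0<m<8$. This completes the evaluation for general $m$.

The uniaxial case simplifies further. At $m=1$ the factor $2b+1$ vanishes, so the last line of (25) gives $E=0$. The sixth line then gives $X+2Y=\frac43$, while (27) gives $Y=\frac23J_u$. Hence

$$J_u(1)=1-\tfrac38\,j_\phi(1), \tag{29}$$

and only one constant remains. We now derive a rapidly converging series for it.

At $m=1$ and $\epsilon_L=0$, the Fourier transform of $\Phi$ is the $\frac72$-dimensional propagator of mass $k^2$ at unit distance. It is proportional to $|k|^{3/2}K_{3/4}(k^2)$. Let $U(k)\propto k^{1/2}K_{1/4}(k^2/2)$ be the decaying solution of $U''=k^2U$ with $U(0)=1$. Put $V=-U'$ and $V_0=V(0)$. Then $F=\int_0^\infty V(k)\cos kz\,dk$, where $z$ is a constant multiple of $v$. The convolution theorem gives

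$$j_\phi(1)=2\,\frac{\int F^3dz}{\int F^2dz}=3\,\frac{\int_0^\infty\!\int_0^\infty V(k)V(k')V(k+k')\,dk\,dk'}{\int_0^\infty V^2dk}.$$

The denominator equals $\frac34V_0$. This follows by integrating $(UV)'=-V^2-k^2U^2$ and $(kV^2-k^3U^2)'=V^2-3k^2U^2$.

Set $(k_1,k_2,k_3)=(\xi,1-\xi,1)$ and $t=\xi(1-\xi)$. Write $U_i=U(k_ir)$, $V_i=V(k_ir)$ and $\langle\,\cdot\,\rangle=V_0^{-1}\int_0^\infty\cdot\;dr$. Then

$$j_\phi(1)=4\int_0^1W\,d\xi,\qquad W=\langle rV_1V_2V_3\rangle. \tag{30}$$

We compute $W$ by the method of differential equations, familiar from massive two-loop vacuum graphs [20,21]. For $(i,j,l)$ a permutation of $(1,2,3)$, define

$$P=\langle r^2U_1U_2U_3\rangle,\qquad A_i=k_jk_l\langle U_iV_jV_l\rangle,\qquad C_i=k_i\langle r^3V_iU_jU_l\rangle .$$

Integrating the $r$-derivatives of $V_iU_jU_l$, $rU_iV_jV_l$ and $r^3U_1U_2U_3$ gives seven linear equations:

$$A_j+A_l=k_i-k_i^4P,\qquad A_i=tW+k_j^4C_l+k_l^4C_j,\qquad C_1+C_2+C_3=3P. \tag{31}$$

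Let $C_\pm=C_1\pm C_2$ and $\chi=k_1-k_2$. We have $\chi^2=1-4t$, $k_1^4+k_2^4=1-4t+2t^2$ and $k_1^4-k_2^4=\chi(1-2t)$. Eliminating the $A_i$ and $C_3$ from (31) leaves

$$\begin{aligned}C_-/\chi&=1-(1-2t)(4P-C_+),\\ 8t(1-t)\,C_+&=3-4t-(12-38t+32t^2)P,\\ 2tW&=1-(4-12t+6t^2)P-2t(2-t)\,C_+ .\end{aligned} \tag{32}$$

Differentiating $P$ under the integral sign gives $dP/d\xi=C_2/k_2-C_1/k_1$. With a prime now denoting $d/dt$, this reads $2tP'=C_-/\chi-C_+$. Combining it with (32), we find

$$8t(1-t)P'+(4-10t)P=1,\qquad W=\tfrac12+(1+t)P-(2-3t)P'. \tag{33}$$

The homogeneous solution of the first equation is $t^{-1/2}(1-t)^{-3/4}$, whereas $P$ is bounded as $t\to0$. Hence

$$P=\frac14\sum_{n\ge0}\frac{(5/4)_n}{(3/2)_n}\,t^n .$$

Equations (33) also imply

$$W+4P+8tP'=1+\frac{d}{d\xi}\big(\chi\,(2+t)\,P\big).$$

The right side integrates to $1+4P(0)=2$ over $0<\xi<1$. On the left we use $\int_0^1t^nd\xi=n!^2/(2n+1)!$. This gives $\int_0^1W\,d\xi=2-\mathcal K$, where

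$$\mathcal K=\sum_{n\ge0}\frac{(5/4)_n}{(3/2)_n}\binom{2n}{n}^{-1}={}_3F_2\big(1,1,\tfrac54;\tfrac12,\tfrac32;\tfrac14\big)=1+\tfrac5{12}+\tfrac18+\tfrac{39}{1120}+\cdots. \tag{34}$$

From (28)–(30) we conclude that, for $m=1$,

$$\boxed{\;j_\phi=8-4\mathcal K,\qquad j_\sigma=\tfrac{1072}3-224\,\mathcal K,\qquad j_\rho=\tfrac{26}3-\tfrac{16}3\mathcal K,\qquad J_u=\tfrac32\mathcal K-2.\;} \tag{35}$$

The ratio of consecutive terms in (34) is $(4n+5)(n+1)/\big(4(2n+1)(2n+3)\big)$, which decreases to $\frac14$. The terms with $n\le12$ add up to $1.589258376$. Comparison with geometric series places the remainder between $6.3\times10^{-8}$ and $6.6\times10^{-8}$. Thus $\mathcal K=1.58925844$ to eight decimals.

## III. Critical exponents

Let $h_N=(N+2)/(N+8)^2$. We denote the anisotropy exponent by $\theta=\nu_{L4}/\nu_{L2}$, the crossover exponent by $\varphi$, and the correction-to-scaling exponent by $\omega_{L2}$. Up to terms of order $\epsilon_L^3$, which we omit throughout this section, Eqs. (61)–(67) of [13] state that

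$$\begin{aligned}
\eta_{L2}&=\frac{2j_\phi}{8-m}\,h_N\epsilon_L^2,\qquad \eta_{L4}=-\frac{j_\sigma}{2m(m+2)}\,h_N\epsilon_L^2,\qquad \theta=\frac12+\frac{\eta_{L4}}8-\frac{\eta_{L2}}4,\\
\frac1{\nu_{L2}}&=2-\frac{N+2}{N+8}\epsilon_L-\frac{h_N\epsilon_L^2}{2(N+8)}\Big\{4(7N+20)J_u+\frac{(N+2)j_\sigma}{8(m+2)}+\frac{m(N+2)+4(4-N)}{8-m}j_\phi\Big\},\\
\frac{\varphi}{\nu_{L2}}&=1+\Big\{\frac{j_\sigma}{8m(m+2)}-\frac{3j_\rho}m-\frac{j_\phi}{8-m}\Big\}h_N\epsilon_L^2,\\
\omega_{L2}&=\epsilon_L-\frac{\epsilon_L^2}{(N+8)^2}\Big\{4(5N+22)J_u+\frac{N+2}2\Big(\frac{j_\sigma}{8(m+2)}-j_\phi\Big)\Big\}.
\end{aligned} \tag{36}$$

Equations (19), (21) and (28) make all these coefficients explicit for $0<m<8$. In particular,

$$\eta_{L2}=\frac{N+2}{2(N+8)^2}\,S(m)\,\epsilon_L^2 . \tag{37}$$

The representation (11) also controls the dependence on $m$. By (16), $f(\zeta)$ is the mean of

$$q=(1+2\zeta s)^{-a}\,\frac{1+2\zeta s}{1+3\zeta s}$$

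with respect to the probability density proportional to $u^{2a-1}(1-u^2)^{-1/2}$ on $(0,1)$. For $\zeta>0$, the function $q$ lies between $0$ and $1$ and decreases strictly in both $a$ and $u$. Hence $0<f<1$. Moreover, $\partial f/\partial a$ is the mean of $\partial q/\partial a$ plus twice the covariance of $q$ and $\ln u$, and both terms are negative.

It follows from the simplex integrals for (19) and (20) that $S(m)$ and $J_u(m)$ are strictly decreasing on $0<m<8$, with

$$0<S(m)<1,\qquad J_u(m)<\tfrac12. \tag{38}$$

The upper bounds are the values at an ordinary critical point.

For the uniaxial Lifshitz point we insert (35) in (36) and use $\gamma_{L}=\nu_{L2}(2-\eta_{L2})$. With $\epsilon_L=\frac92-d$, the exponents are

$$\eta_{L2}=\tfrac87(2-\mathcal K)\,h_N\epsilon_L^2,\qquad \eta_{L4}=-\tfrac89(67-42\mathcal K)\,h_N\epsilon_L^2, \tag{39}$$

$$\theta=\tfrac12-\tfrac1{63}(505-312\mathcal K)\,h_N\epsilon_L^2,\qquad \frac{\varphi}{\nu_{L2}}=1-\tfrac4{63}(193-114\mathcal K)\,h_N\epsilon_L^2, \tag{40}$$

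$$\nu_{L2}=\frac12+\frac{N+2}{4(N+8)}\epsilon_L+\frac{N+2}{8(N+8)^3}\Big\{N^2+\frac{2166\mathcal K-2176}{63}N+\frac{5736\mathcal K-5900}{63}\Big\}\epsilon_L^2, \tag{41}$$

$$\gamma_{L}=1+\frac{N+2}{2(N+8)}\epsilon_L+\frac{N+2}{4(N+8)^3}\Big\{N^2+\frac{330\mathcal K-352}{9}N+\frac{984\mathcal K-1172}{9}\Big\}\epsilon_L^2, \tag{42}$$

$$\omega_{L2}=\epsilon_L-\frac{(5N+22)(6\mathcal K-8)+\frac19(N+2)(31-24\mathcal K)}{(N+8)^2}\,\epsilon_L^2. \tag{43}$$

## IV. Discussion

The known special cases test the relations (28). With $\ell=\ln\frac43$, Ref. [13] gives $(j_\phi,J_u)=(\frac43,\ell)$ at $m=2$ and $(\frac83-8\ell,\frac56-3\ell)$ at $m=6$. Our relations then give $(j_\rho,j_\sigma)=(\frac89,\frac{128}{27})$ and $(\frac83+16\ell,\frac{448}9)$, which are the published values. They also show that $j_\rho(3)=2$ exactly, where the tabulated value is $1.999(9)$.

For $m=1$, our closed forms compare with the quadratures of [13] as follows.

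| Quantity | This work | Ref. [13] |
|---|---|---|
| $j_\phi$ | 1.642966 | 1.642(9) |
| $j_\sigma$ | 1.33944 | 1.339(4) |
| $j_\rho$ | 0.190622 | 0.190(6) |
| $J_u$ | 0.383888 | 0.383(8) |
| $\epsilon_L^2$ coefficient of $\nu_{L2}$, $N=1$ | 0.0371131 | 0.037113 |
| $\epsilon_L^2$ coefficient of $\gamma_{L}$, $N=1$ | 0.0655333 | 0.065533 |

Our two independent evaluations of $j_\phi(1)$ also agree. The partial sums of the alternating series (19) through $n=4,\dots,8$ are $0.94293$, $0.93593$, $0.94101$, $0.93716$ and $0.94018$. Their average with binomial weights is $0.93884$, while (35) gives $S(1)=\frac{16}7(2-\mathcal K)=0.938838$.

The error in the earlier analytic expressions can now be stated exactly. With the one-loop factor divided out, (23) gives the pole $-S(1)/(8\epsilon_L)$ for $\partial I_3/\partial p^2$ at $m=1$. The constraint of [10] produces $-1/(7\epsilon_L)$, which is then multiplied there by $\frac78$. The resulting second-order coefficient of $\eta_{L2}$ is the first term, $c_0=1$, of our series. By (38), keeping only this term overestimates the coefficient for every $0<m<8$. At $m=1$ the coefficient of $h_N\epsilon_L^2$ in $\eta_{L2}$ is $0.469419$ instead of $\frac12$. In $\eta_{L4}$ it is $-0.22324$ instead of the value $-\frac14$ found in [8].

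For the three-dimensional ANNNI model, setting $N=1$ and $\epsilon_L=\frac32$ gives $\gamma_L=1.397$ and $\nu_{L2}=0.709$, as in [13]. The corresponding values in [10] are $1.45$ and $0.73$. Monte Carlo simulation gives $\gamma_L=1.36\pm0.03$ [4], and the nonperturbative renormalization group gives $\nu_{L2}=0.679\pm0.012$ [6]. Exact second-order coefficients do not reduce the truncation error at so large an $\epsilon_L$, and we have not computed the third order.

In summary, the two-loop exponents of every $m$-axial Lifshitz point are fixed by the two series (19) and (21), and those of the uniaxial point by the one number $\mathcal K$. The identity (10) involves neither $d$ nor the masses of the lines. It is therefore also available for the massive two-loop vacuum graphs that enter the equation of state. At three loops the analogue of $Q$ is a cubic form, which cannot in general be diagonalized, so a further idea will be needed there.
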